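\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Higher Regularity for the Lam\'e--Signorini Problem]{A Short Proof of Higher Regularity for the Signorini Problem for the Lam\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of R\"uland and Shi on the regularity of solutions and free boundaries in the Signorini problem of homogeneous, isotropic elasticity. We subtract from the solution the classical Boussinesq displacement generated by its contact pressure. The remainder is free of traction, and the harmonic function behind the Boussinesq displacement solves a scalar Signorini problem with the same contact set. The reduction is local and applies directly to $H^1$ solutions.
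\end{abstract}

\maketitle

\section{The Signorini Problem in Isotropic Elasticity}

\subsection{Set-up}
Let $n\geq 2$ and $\lambda,\mu>0$. The stress of a displacement $u=(u^1,\dots,u^n)$ is
\[
\sigma(u)=\mu(\nabla u+(\nabla u)^T)+\lambda(\di u)I,\qquad\text{so that}\qquad \di\sigma(u)=\mu\D u+(\lambda+\mu)\nabla\di u .
\]
An elastic body in frictionless contact with a rigid obstacle $\varphi$, subject to a body force, is described near a flat piece of its boundary by
\begin{align}\label{eq:Lame}
\begin{split}
\di\sigma(u)&=F\ \text{ in } B_1^+,\\
\sigma_{jn}(u)&=0\ \text{ on } B_1',\quad j<n,\\
u^n\geq\varphi,\quad \sigma_{nn}(u)\leq 0,\quad (u^n-\varphi)\,\sigma_{nn}(u)&=0\ \text{ on } B_1'.
\end{split}
\end{align}
Solutions are understood in the variational sense of Section \ref{sec:notation}. We write $\Lambda_u=\{x\in B_1':u^n=\varphi\}$ for the contact set. The free boundary $\Gamma_u$ is the boundary of $\Lambda_u$ relative to $B_1'$.

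The scalar counterpart of \eqref{eq:Lame} is
\begin{align}\label{eq:scalar}
\D v=0\ \text{ in } B_1^+,\qquad v\geq\psi,\quad \p_nv\leq 0,\quad (v-\psi)\,\p_nv=0\ \text{ on } B_1'.
\end{align}
Its theory is well developed. See \cite{AC04,RS17} for the optimal regularity of solutions, \cite{ACS08,KPS,KRSI,KRSIV} for the regular free boundary, and \cite{GP09,CSV20} for the singular set.

For the system, existence is due to Fichera \cite{Fi63}. Kinderlehrer \cite{Ki81} obtained $C^{1,\alpha}$ regularity in the plane, and Schumann \cite{Sch89} obtained it in all dimensions by passing to a pseudodifferential operator on the boundary. For $F=0$, Andersson \cite{And16} proved $C^{1,1/2}$ regularity of $u$ and $C^{1,\gamma}$ regularity of the regular free boundary. R\"uland and Shi \cite{RS21} then reduced \eqref{eq:Lame} to the obstacle problem for the half-Laplacian, and so obtained higher regularity of the free boundary.

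\subsection{Main results}
We give a simpler proof of the results of \cite{RS21}. The first concerns the solution, and is stated there for $\varphi=0$.

\begin{thm}\label{thm:opt}
Let $u\in H^1(B_1^+;\R^n)$ solve \eqref{eq:Lame} with $F\in L^p(B_1^+;\R^n)$, $p>2n$, and $\varphi\in C^{1,\alpha}(B_1')$, $\alpha>\frac12$. Then $u\in C^{1,1/2}_{loc}(B_1^+\cup B_1')$.
\end{thm}

The principal result concerns \emph{regular} free boundary points. At these points, $u$ minus its first order Taylor polynomial vanishes to order less than two (Definition \ref{def:reg}).

\begin{thm}\label{thm:higher}
Let $u\in H^1(B_1^+;\R^n)$ solve \eqref{eq:Lame}, and let $x_0\in\Gamma_u$ be a regular point.
\begin{itemize}
\item[(i)] Let $\theta>2$ with $\theta,\theta+\frac12\notin\N$. If $\varphi\in C^{\theta+\frac12}(B_1')$ and $F\in C^{\theta-\frac32}(B_1^+\cup B_1';\R^n)$, then near $x_0$ the set $\Gamma_u$ is an $(n-2)$-dimensional graph of class $C^\theta$.
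\item[(ii)] If $\varphi$ is real analytic in $B_1'$ and $F$ is real analytic in $B_1^+\cup B_1'$, then this graph is real analytic.
\end{itemize}
\end{thm}

The \emph{singular set} $\Sigma(u)$ consists of the points of $\Gamma_u$ at which $\Lambda_u$ has $\mathcal H^{n-1}$-density zero.

\begin{thm}\label{thm:sing}
Let $u\in H^1(B_1^+;\R^n)$ solve \eqref{eq:Lame} with $F,\varphi$ as in Theorem \ref{thm:higher}(ii). For each $x_0\in\Sigma(u)$ there is a homogeneous polynomial $q_{x_0}\neq0$ on $\R^{n-1}$, of even degree $2m\geq2$, such that
\[
(u^n-\varphi)(x_0+x')=q_{x_0}(x')+o(|x'|^{2m}).
\]
Let $\Sigma_d(u)$ be the set of $x_0\in\Sigma(u)$ for which $\{\xi\in\R^{n-1}:\xi\cdot\nabla q_{x_0}\equiv0\}$ has dimension $d$. Then $\Sigma(u)=\bigcup_{d=0}^{n-2}\Sigma_d(u)$, and countably many $d$-dimensional $C^{1,\log}$ manifolds cover $\Sigma_d(u)$.
\end{thm}

In \cite{RS21} the last theorem is stated for $\varphi=0$, with no further condition on $F$. A condition is needed, since the conclusion can fail for $F\in C^\infty$ (Remark \ref{rmk:counter}).

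All three theorems come from one decomposition. Let $v$ be a harmonic function whose Neumann datum is a fixed multiple of $\sigma_{nn}(u)$. An explicit formula turns $v$ into a displacement $U$ which has the same traction as $u$ and satisfies $U^n=v$ on the boundary. Then $w=u-U$ solves a linear problem with zero traction, and $v$ solves \eqref{eq:scalar} with obstacle $\varphi-w^n$.

The formula for $U$ is classical. It goes back to Boussinesq \cite{Bou} and is a standard tool for frictionless contact of a half-space \cite{GZ,Joh}. On the whole half-space, its Fourier transform is the Lam\'e extension of \cite[Proposition 2.1]{RS21}. Andersson \cite[Section 4]{And16} represented global solutions by harmonic potentials, and suggested in his introduction that the whole regularity theory might be derived from such a representation. Moving an inhomogeneity into the obstacle is also a familiar device, see e.g.\ \cite[Section 2]{Gu}. Our contribution is to apply the formula locally, to the pressure of an $H^1$ solution, so that the reduction takes a single step.

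Like \cite{RS21}, we quote linear elliptic theory and the known theorems on the scalar problem \eqref{eq:scalar}. The other ingredients of that proof are no longer needed. These are the Fourier computation of the Dirichlet-to-Neumann map, the cut-off and its error terms, the H\"older and analytic mapping properties of $(-\D)^{-1/2}$, Schumann's $C^{1,\alpha}$ theorem, and Andersson's classification of blow-ups. In particular, we use no earlier regularity result for \eqref{eq:Lame}.

\subsection{Outline}
Section \ref{sec:aux} constructs $U$ from $v$, and Section \ref{sec:red} gives the reduction. Section \ref{sec:proofs} states the quoted results and deduces Theorems \ref{thm:opt}--\ref{thm:sing}.

\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$, and we identify $\{x_n=0\}$ with $\R^{n-1}$. The tangential operators are $\nabla'=(\p_1,\dots,\p_{n-1},0)$ and $\D'=\D-\p_n^2$. For $s\notin\N$, $C^s$ is the H\"older class of order $s$.
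\item $X_r$ is the space of functions in $H^1(B_r^+)$ that vanish on $\p B_r\cap\{x_n>0\}$. Restrictions of functions in $C_c^\infty(B_r)$ are dense in $X_r$, and $X_1\subset X_2$ by extension by zero.
\item Given $F\in L^2(B_r^+;\R^n)$, we set
\[
R_u(\zeta)=\int_{B_r^+}\big(\sigma(u):\nabla\zeta+F\cdot\zeta\big)\,dx,\qquad \zeta\in (X_r)^n .
\]
A field $u\in H^1(B_r^+;\R^n)$ \emph{solves} \eqref{eq:Lame} in $B_r^+$ if $u^n\geq\varphi$ on $B_r'$ and $R_u(\zeta)\geq0$ whenever $u^n+\zeta^n\geq\varphi$ on $B_r'$. A field $w\in H^1(B_r^+;\R^n)$ is a \emph{traction-free solution} if $R_w\equiv0$. This is the weak form of $\di\sigma(w)=F$ in $B_r^+$, $\sigma(w)e_n=0$ on $B_r'$.
\item A function $v\in H^1(B_1^+)$ \emph{solves} \eqref{eq:scalar} if $v\geq\psi$ on $B_1'$ and $\int\nabla v\cdot\nabla\phi\,dx\geq0$ for all $\phi\in X_1$ with $v+\phi\geq\psi$ on $B_1'$. The sets $\Gamma_v$ and $\Sigma(v)$ are defined from $\{v=\psi\}$ as above.
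\item The vanishing order of $h$ at $x_0$ is
\[
\ord_{x_0}h=\liminf_{r\to0}\frac{\ln\big(r^{-n/2}\|h\|_{L^2(B_r^+(x_0))}\big)}{\ln r}.
\]
Thus $\ord_{x_0}h\geq2$ if and only if $\|h\|_{L^2(B_r^+(x_0))}=O(r^{\frac n2+1+\beta})$ for every $\beta\in(0,1)$.
\end{itemize}

\section{Construction of the Auxiliary Displacement}\label{sec:aux}

Set
\[
a=\frac{\lambda+\mu}{\lambda+2\mu},\qquad b=1-a,\qquad c=2\mu a=2(\lambda+\mu)b .
\]
Let $v\in H^1(B_2^+)$ be harmonic. Since $v$ is smooth near $\overline{B_1'}\times\{1\}$, we can choose $g\in C^\infty(\R^{n-1})$ with $\D'g=-\p_nv(\cdot,1)$ in $B_1'$. In the cylinder $Q=B_1'\times(0,1)\supset B_1^+$ we define
\begin{align}\label{eq:U}
\Phi(x)=g(x')-\int_{x_n}^1v(x',t)\,dt,\qquad U=v\,e_n-a\,x_n\nabla v-b\,\nabla'\Phi .
\end{align}
Using $\D'v=-\p_n^2v$ under the integral, we find $\p_n\Phi=v$ and $\D'\Phi=-\p_nv$.

\begin{lem}\label{lem:U}
The field $U$ belongs to $H^1(Q;\R^n)$, satisfies $U^n=v$ on $B_1'$, and
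\begin{align}\label{eq:traction}
\int_{B_1^+}\sigma(U):\nabla\zeta\,dx=c\int_{B_1^+}\nabla v\cdot\nabla\zeta^n\,dx\qquad\text{for all }\zeta\in(X_1)^n .
\end{align}
\end{lem}

\begin{proof}
For $x\in Q$ the ball $B_{x_n/2}(x)$ lies in $B_2^+$, and the interior estimate for harmonic functions gives
\[
x_n^2|D^2v(x)|^2\leq Cx_n^{-n}\int_{B_{x_n/2}(x)}|\nabla v|^2\,dy .
\]
By Fubini's theorem, $x_nD^2v\in L^2(Q)$. Hardy's inequality $\int_0^1|\int_s^1h\,dt|^2ds\leq4\int_0^1t^2h^2\,dt$ on vertical lines then gives $D^2\Phi\in L^2(Q)$. Hence $U\in H^1(Q;\R^n)$.

As $\nabla v\in L^2(Q)$, there is a sequence $t_k\downarrow0$ with
\begin{align}\label{eq:tk}
t_k\|\nabla v(\cdot,t_k)\|_{L^2(B_1')}\to0 .
\end{align}
So the $H^1$ function $U^n-v=-ax_n\p_nv$ has zero trace on $B_1'$.

Differentiating \eqref{eq:U} in $Q$, we obtain, for $j<n$,
\begin{align*}
\di U&=2b\,\p_nv, & \p_nU^j+\p_jU^n&=-2a\,x_n\p_j\p_nv,\\
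\D U&=-2a\,\nabla\p_nv, & \p_nU^n&=b\,\p_nv-a\,x_n\p_n^2v .
\end{align*}
By the choice of $a,b,c$, it follows that
\[
\di\sigma(U)=0,\qquad \sigma(U)e_n=c\,(\p_nv\,e_n-x_n\nabla\p_nv).
\]
Let $\zeta\in C_c^\infty(B_1;\R^n)$. We integrate by parts in $\{x_n>t\}$, and then tangentially, using $\p_n^2v=-\D'v$:
\begin{align*}
\int_{\{x_n>t\}}\big(\sigma(U):\nabla\zeta-c\,\nabla v\cdot\nabla\zeta^n\big)\,dx
&=ct\int_{\{x_n=t\}}\nabla\p_nv\cdot\zeta\,dx'\\
&=ct\int_{\{x_n=t\}}\sum_{j<n}\big(\p_jv\,\p_j\zeta^n-\p_nv\,\p_j\zeta^j\big)\,dx' .
\end{align*}
By \eqref{eq:tk} the right hand side tends to zero along $t=t_k$. This proves \eqref{eq:traction} for smooth $\zeta$, and the general case follows by density.
\end{proof}

The next lemma passes regularity and decay from $v$ to $U$.

\begin{lem}\label{lem:transfer}
Let $\beta\in(0,1)$.
\begin{itemize}
\item[(i)] If $v\in C^{1,\beta}(\overline{B_{1/2}^+})$, then $U\in C^{1,\beta}(\overline{B_{1/16}^+})$.
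\item[(ii)] Suppose that $|v-\ell|\leq M|x|^{1+\beta}$ in $B_{1/2}^+$ for an affine function $\ell$, and that $U$ is $C^1$ up to the boundary near $0$. Then $\ord_0(U-P)\geq1+\beta$, where $P$ is the first order Taylor polynomial of $U$ at $0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $|v-\ell|\leq M|\cdot-y|^{1+\beta}$ in $B_{1/2}^+$ for some $y\in B_{1/4}'$ and some affine $\ell$. Constants below may depend on $v,g,M,\beta$, but not on $y$. Fix $x\in B_{1/4}^+$ and put $\rho=|x-y|\geq x_n$. For $x_n\leq t\leq\frac14$, the ball $B_{t/2}((x',t))$ lies in $B_{1/2}^+$ and within distance $3\rho t/x_n$ of $y$. Interior estimates for $v-\ell$ give
\[
|D^kv(x',t)|\leq C(\rho/x_n)^{1+\beta}\,t^{1+\beta-k},\qquad k=2,3 .
\]
This also holds for $\frac14\leq t\leq1$, where the left hand side is bounded. By \eqref{eq:U},
\begin{align}\label{eq:D2U}
|D^2U(x)|\leq C\Big(1+|D^2v(x)|+x_n|D^3v(x)|+\int_{x_n}^1|D^3v(x',t)|\,dt\Big)\leq C\,\frac{|x-y|^{1+\beta}}{x_n^2}.
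\end{align}

(i) Take $y=(x',0)$ and let $\ell$ be the Taylor polynomial of $v$ at $y$. Then $|D^2U|\leq Cx_n^{\beta-1}$ in $B_{1/4}^+$. Given $x,\tilde x\in B_{1/16}^+$ at distance $h$, integrate this bound along the polygonal path through $x$, $x+he_n$, $\tilde x+he_n$, $\tilde x$. The result is $|\nabla U(x)-\nabla U(\tilde x)|\leq Ch^\beta$.

(ii) Take $y=0$. In the cone $\{x_n\geq|x'|\}$, \eqref{eq:D2U} gives $|D^2U|\leq C|x|^{\beta-1}$. Integration along rays yields $|\nabla(U-P)|\leq C|x|^\beta$ and $|U-P|\leq C|x|^{1+\beta}$ there. For $x\in B_{1/8}^+$ outside the cone, Taylor's formula on the vertical segment from $(x',|x'|)$ to $x$ gives
\[
|(U-P)(x)|\leq C|x|^{1+\beta}+\int_{x_n}^{|x'|}t\,|D^2U(x',t)|\,dt\leq C|x|^{1+\beta}\Big(1+\ln\frac{|x|}{x_n}\Big).
\]
The last factor is homogeneous of degree zero and belongs to $L^2(B_1^+)$. Therefore $\|U-P\|_{L^2(B_r^+)}\leq Cr^{\frac n2+1+\beta}$ for $r<\frac18$.
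\end{proof}

\section{Reduction to the Laplacian}\label{sec:red}

\begin{prop}\label{prop:red}
Let $u$ solve \eqref{eq:Lame} in $B_2^+$. There is a harmonic function $v\in H^1(B_2^+)$ with the following properties, where $U$ is given by \eqref{eq:U}.
\begin{itemize}
\item[(i)] The field $w:=u-U$ is a traction-free solution in $B_1^+$.
\item[(ii)] The function $v$ solves \eqref{eq:scalar} in $B_1^+$ with obstacle $\psi:=\varphi-w^n|_{B_1'}$, and
\begin{align}\label{eq:gap}
v-\psi=u^n-\varphi\quad\text{on }B_1' .
\end{align}
\end{itemize}
\end{prop}

\begin{proof}
By the Riesz representation theorem there is $v\in X_2$ with
\[
c\int_{B_2^+}\nabla v\cdot\nabla\phi\,dx=R_u(\phi\,e_n)\qquad\text{for all }\phi\in X_2 .
\]
If $\zeta^n=0$ on $B_2'$, then both $\zeta$ and $-\zeta$ are admissible variations of $u$, so $R_u(\zeta)=0$. It follows that $v$ is harmonic, and that $R_u(\zeta)=R_u(\zeta^ne_n)$ for every $\zeta\in(X_2)^n$. For $\zeta\in(X_1)^n$, Lemma \ref{lem:U} now gives
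\[
R_w(\zeta)=R_u(\zeta^ne_n)-c\int_{B_1^+}\nabla v\cdot\nabla\zeta^n\,dx=0,
\]
which is (i).

On $B_1'$ we have $u^n=v+w^n$. This is \eqref{eq:gap}, and in particular $v\geq\psi$. If $\phi\in X_1$ and $v+\phi\geq\psi$ on $B_1'$, then $\phi\,e_n$ is an admissible variation of $u$ by \eqref{eq:gap}. Hence $c\int\nabla v\cdot\nabla\phi\,dx=R_u(\phi\,e_n)\geq0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:opt}--\ref{thm:sing}}\label{sec:proofs}

We quote one linear result and three scalar ones. Theorem numbers refer to the arXiv versions where these exist.

\begin{itemize}
\item[(L)] Let $w$ be a traction-free solution in $B_1^+$. Then, locally in $B_1^+\cup B_1'$: $w\in W^{2,p}$ if $F\in L^p$ with $2\leq p<\infty$; $w\in C^{s+2}$ if $F\in C^s$ with $0<s\notin\N$; and $w$ is analytic if $F$ is. In the interior the same holds without the boundary condition.

This is the classical regularity theory of elliptic boundary value problems \cite{ADN}, \cite[Chapter 6]{Mo}, starting from the $H^2_{loc}$ regularity given by Korn's inequality and difference quotients. The complementing condition holds because a decaying solution $e^{i\xi'\cdot x'}W(x_n)$, $\xi'\neq0$, of the homogeneous problem has zero elastic energy and hence vanishes.

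\item[(S1)] If $v$ solves \eqref{eq:scalar} with $\psi\in C^{1,\alpha}_{loc}(B_1')$, $\alpha>\frac12$, then $v\in C^{1,1/2}_{loc}(B_1^+\cup B_1')$. This is \cite[Theorem 1]{RS17}, applied to the even reflection of $v$.

\item[(S2)] Let $v$ solve \eqref{eq:scalar} with $\psi\in C^{\theta+\frac12}_{loc}(B_1')$, where $\theta$ is as in Theorem \ref{thm:higher}, and put $z(x)=v(x)-\psi(x')$. If $0\in\Gamma_v$ and $\ord_0z<2$, then near $0$ the set $\Gamma_v$ is an $(n-2)$-dimensional $C^\theta$ graph. It is analytic if $\psi$ is.

Here $z$ solves the problem with zero obstacle and right hand side $-\D'\psi\in C^{\theta-\frac32}_{loc}$. A free boundary point of order less than two has order $\frac32$, that is, it is regular \cite[Section 4]{RS17}, \cite{KRSI}. The regularity of the graph is then \cite[Theorem 2(ii),(iii)]{KRSIV}.

\item[(S3)] If $v$ solves \eqref{eq:scalar} with $\psi=0$, then the conclusions of Theorem \ref{thm:sing} hold with $v|_{B_1'}$ in place of $u^n-\varphi$. See \cite[Section 1.3]{GP09} for the expansion and \cite[Theorem 5]{CSV20} for the covering.
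\end{itemize}

All our assertions are local, and invariant under tangential translations and dilations. So when we work near a point $x_0\in B_1'$, we may assume that $x_0=0$ and that $u$ solves \eqref{eq:Lame} in $B_2^+$. We then let $v,U,w,\psi$ be as in Proposition \ref{prop:red}.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We may assume that $p<\infty$. Since $p>2n$, the space $W^{2,p}$ embeds into $C^{1,\gamma}$ with $\gamma=1-\frac np>\frac12$, so (L) gives the claim in the interior. Near a boundary point, (L) gives $w\in C^{1,\gamma}_{loc}$, and hence $\psi\in C^{1,\min\{\alpha,\gamma\}}_{loc}$. By (S1), $v\in C^{1,1/2}(\overline{B_{1/2}^+})$. By Lemma \ref{lem:transfer}(i), $u=U+w\in C^{1,1/2}(\overline{B_{1/16}^+})$.
\end{proof}

Under the hypotheses of Theorem \ref{thm:higher}, $u$ is therefore $C^1$ up to $B_1'$, and the following definition makes sense.

\begin{defi}\label{def:reg}
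A point $x_0\in\Gamma_u$ is \emph{regular} if $\ord_{x_0}(u-p_1)<2$, where $p_1$ is the first order Taylor polynomial of $u$ at $x_0$.
\end{defi}

As $\varphi\in C^2$, replacing $u$ by $u-\varphi\,e_n$ gives the same notion. In \cite{RS21} regular points are described in two ways. Definition 4.1 there asks that $r^{-3/2}(u-p_1)(x_0+r\,\cdot)$ converge to a nonzero $\frac32$-homogeneous profile. Lemma 4.2 there uses the condition above with $\limsup$ in place of $\liminf$. Each of these implies our condition, so Theorem \ref{thm:higher} covers both.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By (L), $w$ and hence $\psi=\varphi-w^n$ are locally of class $C^{\theta+\frac12}$ in case (i), and analytic in case (ii). By \eqref{eq:gap}, $\Gamma_u\cap B_1'=\Gamma_v$. Both claims thus follow from (S2), once we show that $z=v-\psi$ satisfies $\ord_0z<2$.

Suppose that $\ord_0z\geq2$, and let $\beta\in(0,1)$. Extend $z$ evenly to $B_1$. It is continuous by (S1), and $\D z=-\D'\psi$ in the open set $\{z\neq0\}$. Hence $|z|+K|x|^2$ is subharmonic in $B_{3/4}$ for large $K$; at zeros of $z$ the sub-mean value inequality is immediate. For small $r$ it follows that
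\[
\sup_{B_r}|z|\leq C\big(r^{-n/2}\|z\|_{L^2(B_{2r}^+)}+r^2\big)\leq Cr^{1+\beta}.
\]
Since $\psi\in C^2$, this gives $|v-\ell|\leq M|x|^{1+\beta}$ in $B_{1/2}^+$, where $\ell$ is the first order Taylor polynomial of $\psi$ at $0$. The field $U=u-w$ is $C^1$ up to $B_1'$, and $w$ is $C^2$. So Lemma \ref{lem:transfer}(ii) yields $\ord_0(u-p_1)\geq1+\beta$. As $\beta<1$ was arbitrary, the origin is not a regular point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By (L), $\psi$ is analytic. The Cauchy--Kovalevskaya theorem gives a harmonic function $\Psi$ near $0$ with $\Psi=\psi$ and $\p_n\Psi=0$ on $\{x_n=0\}$. In a small half-ball, $v-\Psi$ solves \eqref{eq:scalar} with zero obstacle, and its trace is $u^n-\varphi$ by \eqref{eq:gap}. So (S3) gives the theorem in a neighbourhood of any point of $B_1'$. Countably many such neighbourhoods cover $B_1'$.
\end{proof}

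\begin{rmk}\label{rmk:counter}
Theorem \ref{thm:sing} fails for general smooth $F$, even if $\varphi=0$. Let $E\subset B_1'$ be compact, with $\mathcal H^{n-1}(E)=0$ and Hausdorff dimension greater than $n-2$. Let $h\geq0$ be a smooth function on $\R^{n-1}$ with zero set $E$, and put $u(x)=h(x')e_n-x_n\nabla'h(x')$. Then $\sigma(u)=0$ and $u^n=h$ on $B_1'$, so $u$ solves \eqref{eq:Lame} with the smooth right hand side $F:=\di\sigma(u)$. Its singular set is $E$, which cannot be covered by countably many $C^1$ manifolds of dimension at most $n-2$.
\end{rmk}

\end{document}
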